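\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Cont}{\mathsf{Cont}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\groth}{\mathsf{Grt}}
\newcommand{\site}{\mathsf{Site}}
\newcommand{\LC}{\mathsf{LC}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\AAA}{\mathfrak{a}}
\newcommand{\BBB}{\mathfrak{b}}
\newcommand{\CCC}{\mathfrak{c}}
\newcommand{\EEE}{\mathfrak{e}}
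\newcommand{\ccc}{\mathcal{C}}
\newcommand{\ddd}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\lra}{\longrightarrow}

\title[Grothendieck categories as a bilocalization: a short proof]{A short proof that Grothendieck categories are a bilocalization of linear sites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ramos Gonz\'alez showed that inverting the LC morphisms in the $2$-category $\site$ of linear sites yields the $2$-category of Grothendieck categories and colimit preserving functors. We give a short proof. The continuous functors from a site to a category of sheaves form a directed union of hom-categories of $\site$. This gives the calculus of fractions and, by the Yoneda lemma, identifies the hom-categories of the bilocalization without any computation with fractions.
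\end{abstract}

\maketitle

\section{Introduction}

Grothendieck categories play the role of spaces in non-commutative algebraic geometry, and the Gabriel--Popescu theorem presents each of them as the category of sheaves on a small linear site. The presentation is far from unique, and a functor between Grothendieck categories need not be visible on given presentations. Ramos Gonz\'alez \cite{RG} showed that both defects disappear when one class of morphisms of sites is inverted. The purpose of this note is to give a simpler proof of her theorem.

We fix a commutative ring $k$. Sites, Grothendieck categories and the functors between them are understood to be $k$-linear.

We write $\site$ for the $2$-category formed by small sites, continuous functors and natural transformations, and $\groth$ for the one formed by Grothendieck categories, colimit preserving functors and natural transformations. The class $\LC$ consists of the functors satisfying the hypotheses of the comparison lemma (Definition \ref{defLC}).

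\begin{theorem}[{\cite[Thm 1.1]{RG}}; Theorem \ref{mainbis} below]\label{main}
The class $\LC$ admits a left calculus of fractions in $\site$. Taking sheaves defines a pseudofunctor $\Phi:\site\to\groth$ which turns LC morphisms into equivalences, and the induced pseudofunctor
\[
\tilde\Phi:\site[\LC^{-1}]\lra\groth
\]
is an equivalence of bicategories.
\end{theorem}

The only earlier proof known to us is that of \cite{RG}. It verifies Pronk's axioms \cite{Pronk} by successive refinements of covers and by comparing roofs of sites. It then checks the five conditions of a recognition theorem of Tommasini \cite[Thm 0.4]{Tom}, which rests on a detailed study of the $2$-morphisms in a bicategory of fractions.

Our proof is organized around one formula. Call a small full subcategory $\EEE\subseteq\Sh(\BBB)$ an \emph{enlargement} of the site $\BBB$ if it contains the sheafified representables. It is a site, and $\BBB\to\EEE$ is an LC morphism. The formula is
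\[
\groth(\Phi-,\Phi\BBB)\ \simeq\ \bigcup_{\EEE}\site(-,\EEE).
\]
A $\Cat$-valued presheaf $P$ on $\site$ which inverts $\LC$ has the same value at every $\EEE$ as at $\BBB$. By the Yoneda lemma, maps from the union to $P$ therefore correspond to objects of $P(\BBB)$. The presheaf represented by $\BBB$ in $\site[\LC^{-1}]$ has this same universal property, so the two presheaves are equivalent. This says that $\tilde\Phi$ is an equivalence on hom-categories.

No recognition theorem is needed, and we never describe a $1$- or $2$-morphism of $\site[\LC^{-1}]$. Beyond elementary sheaf theory we use the Gabriel--Popescu theorem, the existence of bicategories of fractions and the bicategorical Yoneda lemma. No result of \cite{RG} is used, and the comparison lemma is reproved along the way.

Several of the ideas have precedents. Enlargements are the sites appearing in the roof theorem of \cite[\S2]{RG}, itself modelled on \cite[Tag 03A2]{Stacks}; here we use all of them at once. Expressing the morphisms of a localization as a filtered colimit goes back to Gabriel and Zisman \cite[Ch.~I]{GZ}. It was extended to bicategories in \cite{BPS}, and our use of local presheaves is in the spirit of \cite[\S7.2]{Cis}. The argument would be the familiar one for reflective localizations if $\Sh(\BBB)$ were itself a small site. For topoi and geometric morphisms, Di Liberti and Ramos Gonz\'alez \cite{DLRG} point out that size prevents such a reflection, and they construct one after fixing a cardinal bound. The directed union above takes the place of the missing reflection.

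In \S\ref{secsites} we characterize LC morphisms in terms of module categories, and in \S\ref{secfractions} we recall what is needed about bicategories. The pseudofunctor $\Phi$ and the formula above are the subject of \S\ref{secphi}. The calculus of fractions is established in \S\ref{secLF}, and the proof of Theorem \ref{main} is completed in \S\ref{secmain}.

Since the arguments do not depend on additivity, they also prove the set-valued statement announced in \cite[Thm 1.2]{RG} (see Remark \ref{remsets}).

\begin{theorem}\label{mainsets}
Theorem \ref{main} remains true for ordinary small sites with continuous functors, and Grothendieck topoi with colimit preserving functors.
\end{theorem}

\section{Linear sites and LC morphisms}\label{secsites}

We refer to \cite{BQ} and \cite[\S2]{Lowenlin} for linear sheaf theory. Let $\AAA$ be a site, $\Mod(\AAA)$ its category of modules (presheaves), and $h_A=\AAA(-,A)$. The sheaves form a Grothendieck category $\Sh(\AAA)$, whose inclusion in $\Mod(\AAA)$ has an exact left adjoint $\#$. The functor
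\[
\eta_\AAA:\AAA\lra\Sh(\AAA),\qquad A\longmapsto\#h_A,
\]
satisfies $\Sh(\AAA)(\eta_\AAA-,G)\cong G$ for every sheaf $G$, so its values generate $\Sh(\AAA)$.

A morphism of modules is a \emph{local isomorphism} if $\#$ inverts it. A submodule is \emph{dense} if its inclusion is a local isomorphism. A sieve $R\subseteq h_A$ covers if and only if it is dense. For $M'\subseteq M$ and $x\in M(A)$, let $x^{-1}M'$ be the sieve of all $a$ with $xa\in M'$; it covers exactly when $\#x:\#h_A\to\#M$ factors through $\#M'$. We use the following standard consequences of the fact that $\#$ is an exact reflection.

\begin{itemize}
\item[\textbf{S1}] $M'\subseteq M$ is dense if and only if all the sieves $x^{-1}M'$ cover. It is enough to test a set of elements $x$ generating a dense submodule of $M$.
\item[\textbf{S2}] A morphism is a local isomorphism if and only if its image is dense in its target and the diagonal is dense in its kernel pair.
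\item[\textbf{S3}] A module $G$ is a sheaf if and only if $\Hom(-,G)$ inverts all local isomorphisms, and $\#$ is the localization of $\Mod(\AAA)$ at the local isomorphisms.
\end{itemize}

\begin{theorem}[Gabriel--Popescu \cite{GP}, in the form of \cite{LowenGP}]\label{GP}
Let $\CCC$ be a small full subcategory of a Grothendieck category $\ccc$ whose objects generate $\ccc$. The sieves which are jointly epimorphic in $\ccc$ form a topology on $\CCC$, and $C\mapsto\ccc(-,C)|_\CCC$ is an equivalence $\ccc\to\Sh(\CCC)$.
\end{theorem}

For a functor $f:\AAA\to\BBB$ between sites, restriction $f^*:\Mod(\BBB)\to\Mod(\AAA)$ preserves limits and colimits, and has a left adjoint $f_!$ with $f_!h_A=h_{fA}$. One calls $f$ \emph{continuous} if $f^*$ preserves sheaves. For a sieve $R$ on $A$, the sieve $\langle fR\rangle$ generated by $f(R)$ is the image of $f_!R\to h_{fA}$.

\begin{definition}[{\cite[Def 3.4]{LRS}}]\label{defLC}
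The functor $f$ is an \emph{LC morphism} if the following hold.
\begin{itemize}
\item[\textbf{(G)}] Each object $B$ of $\BBB$ has a covering family of the form $(fA_i\to B)_i$.
\item[\textbf{(F)}] For each $b:fA\to fA'$ there is a covering family $(a_i:A_i\to A)_i$ such that every $bf(a_i)$ is of the form $f(a_i')$ with $a_i':A_i\to A'$.
\item[\textbf{(FF)}] For each $a:A\to A'$ with $f(a)=0$ there is a covering family $(a_i:A_i\to A)_i$ with all $aa_i=0$.
\item[\textbf{(T)}] A sieve $R$ of $\AAA$ covers if and only if $\langle fR\rangle$ covers.
\end{itemize}
\end{definition}

By \textbf{S1} and \textbf{S2}, conditions \textbf{(F)} and \textbf{(FF)} together say that the units $h_A\to f^*h_{fA}$ are local isomorphisms. The whole definition can be rephrased in this way. The last assertion below is Lowen's comparison lemma \cite[Cor 4.5]{LowenGP}.

\begin{proposition}\label{LCchar}
A functor $f:\AAA\to\BBB$ between sites is an LC morphism if and only if
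\begin{itemize}
\item[(a)] the unit $M\to f^*f_!M$ is a local isomorphism for every $\AAA$-module $M$, and
\item[(b)] an inclusion $N'\subseteq N$ of $\BBB$-modules is dense if and only if $f^*N'\subseteq f^*N$ is.
\end{itemize}
In this case $f^*$ preserves and reflects local isomorphisms, $f$ is continuous, and $f^*$ restricts to an equivalence $\Sh(\BBB)\to\Sh(\AAA)$.
\end{proposition}

\begin{proof}
The functors $\#$ and $\#f^*f_!$ preserve colimits, so (a) holds as soon as it holds for representables. Thus (a) is equivalent to \textbf{(F)} and \textbf{(FF)}, and we assume it from now on.

Suppose (b) holds. The sieve $S$ on $B$ generated by all the maps $fA\to B$ has $f^*S=f^*h_B$, so it covers, which is \textbf{(G)}. For a sieve $R$ on $A$, the module $f^*\langle fR\rangle$ is the image of $f^*f_!R\to f^*h_{fA}$. By (a) it is dense if and only if $R$ covers, so (b) gives \textbf{(T)}.

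Conversely, suppose \textbf{(G)} and \textbf{(T)} hold, and let $N'\subseteq N$. For $x\in N(fA)$ put
\[
S=x^{-1}N'\subseteq h_{fA},\qquad R=x^{-1}(f^*N')\subseteq h_A .
\]
Then $R=\{a\mid f(a)\in S\}$ and $\langle fR\rangle\subseteq S$.

If $f^*N'$ is dense, then $R$ covers, and so does $S$ by \textbf{(T)}. By \textbf{(G)} the elements $x\in N(fA)$ generate a dense submodule of $N$, so $N'$ is dense by \textbf{S1}.

If $N'$ is dense, then $S$ covers. The map $R\to f^*S$ is a pullback of the unit of $h_A$, hence a local isomorphism. It factors through $f^*\langle fR\rangle$, which is therefore dense in $f^*S$. By the previous paragraph $\langle fR\rangle$ is dense in $S$, so it covers, and $R$ covers by \textbf{(T)}. Hence $f^*N'$ is dense, and (b) is proved.

Finally, assume (a) and (b). Being exact, $f^*$ preserves and reflects local isomorphisms by \textbf{S2}. By (a), $f_!$ then preserves them, so $f^*$ preserves sheaves by adjunction and \textbf{S3}. The unit of $f_!\dashv f^*$ is a local isomorphism, and so is the counit by the triangle identity for $f^*$. Hence $f_!$ and $f^*$ induce quasi-inverse equivalences between the localizations $\Sh(\AAA)$ and $\Sh(\BBB)$.
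\end{proof}

\section{Bicategories of fractions}\label{secfractions}

Composition of $1$-morphisms and whiskering are written by juxtaposition, and vertical composition by $\bullet$. We write $\Hom(\calS,\ddd)$ for the bicategory of pseudofunctors, pseudonatural transformations and modifications. For two pseudofunctors $Q,P$ we write $\Hom(Q,P)$ for the category of pseudonatural transformations $Q\to P$. A pseudofunctor \emph{inverts} a $1$-morphism if it sends it to an equivalence. It is an \emph{equivalence of bicategories} if it is essentially surjective on objects and an equivalence on each hom-category.

\begin{definition}[{dual of \cite[\S2.1]{Pronk}}]
A class $\W$ of $1$-morphisms in a $2$-category $\calS$ admits a \emph{left calculus of fractions} if the following hold.
\begin{itemize}
\item[\textbf{LF1}] $\W$ contains the equivalences.
\item[\textbf{LF2}] Composites of members of $\W$ lie in $\W$.
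\item[\textbf{LF3}] For $w:C\to B$ in $\W$ and $f:C\to A$, there are $v:A\to D$ in $\W$ and $g:B\to D$ with $gw\cong vf$.
\item[\textbf{LF4}] Let $w:C\to B$ be in $\W$, let $f,g:B\to A$ and let $\alpha:fw\Rightarrow gw$. There are $v:A\to D$ in $\W$ and $\beta:vf\Rightarrow vg$ with $\beta w=v\alpha$, and $\beta$ can be taken invertible if $\alpha$ is. For any two such pairs $(v_1,\beta_1)$ and $(v_2,\beta_2)$, there are $u_1,u_2$ with $u_iv_i\in\W$ and an invertible $\epsilon:u_1v_1\Rightarrow u_2v_2$ such that
\begin{equation}\label{LF4eq}
(\epsilon g)\bullet(u_1\beta_1)=(u_2\beta_2)\bullet(\epsilon f).
\end{equation}
\item[\textbf{LF5}] A $1$-morphism isomorphic to a member of $\W$ lies in $\W$.
\end{itemize}
\end{definition}

\begin{theorem}[{\cite[Thm 21]{Pronk}}]\label{pronk}
If $\W$ admits a left calculus of fractions, there is a pseudofunctor $\Psi:\calS\to\calS[\W^{-1}]$, the identity on objects and inverting $\W$, with the following property. For every bicategory $\ddd$, composition with $\Psi$ is an equivalence from $\Hom(\calS[\W^{-1}],\ddd)$ to the full sub-bicategory of $\Hom(\calS,\ddd)$ on the pseudofunctors inverting $\W$.
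\end{theorem}

A pseudofunctor $\Phi$ inverting $\W$ thus \emph{induces} a pseudofunctor $\tilde\Phi$ with $\tilde\Phi\Psi\simeq\Phi$.

We also need the \emph{bicategorical Yoneda lemma} \cite[Ch.~8]{JY}: for an object $B$ of a bicategory $\calS$ and a pseudofunctor $P:\calS^\op\to\Cat$, evaluation at $\id_B$ is an equivalence $\Hom(\calS(-,B),P)\to P(B)$. Here $\calS^\op$ is obtained by reversing only the $1$-morphisms.

\section{The pseudofunctor of sheaves and the enlargements of a site}\label{secphi}

Our size conventions are those of \cite[\S4]{RG}. ``Small'' refers to a fixed universe, and the objects of $\groth$ belong to a larger one. The $2$-category $\Cat$ consists of the categories in a universe large enough to contain all hom-categories considered.

Call a functor $u:\AAA\to\ccc$ from a site to a Grothendieck category \emph{continuous} if $\ccc(u-,C)$ is a sheaf for all $C\in\ccc$. These functors and all natural transformations between them form a category $\Cont(\AAA,\ccc)$. Precomposition makes $\Cont(-,\ccc)$ a strict $2$-functor $\site^\op\to\Cat$. The next lemma is the usual universal property of a category of sheaves (compare \cite[Exp.~III, \S1]{SGA4}).

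\begin{lemma}\label{univ}
Composition with $\eta_\AAA$ is an equivalence $\groth(\Sh(\AAA),\ccc)\to\Cont(\AAA,\ccc)$.
\end{lemma}

\begin{proof}
Functors $u:\AAA\to\ccc$ are equivalent to colimit preserving functors $\hat u:\Mod(\AAA)\to\ccc$, and $\hat u$ has the right adjoint $C\mapsto\ccc(u-,C)$ \cite[Thm 4.51]{Kelly}. By adjunction and \textbf{S3}, $u$ is continuous if and only if $\hat u$ inverts local isomorphisms. By \textbf{S3} again, $F\mapsto F\#$ identifies the functors on $\Sh(\AAA)$ with the functors on $\Mod(\AAA)$ inverting local isomorphisms. Finally, $F$ preserves colimits if and only if $F\#$ does, because colimits of sheaves are sheafified colimits of modules.
\end{proof}

Put $\Phi(\AAA)=\Sh(\AAA)$. For $f:\AAA\to\BBB$ in $\site$ the functor $\eta_\BBB f$ is continuous, so we can choose $\Phi(f)$ in $\groth$ with an isomorphism $\Phi(f)\eta_\AAA\cong\eta_\BBB f$. Since composition with $\eta_\AAA$ is fully faithful, there is exactly one way to define $\Phi$ on $2$-morphisms, together with its associators and unitors, which makes $\eta$ pseudonatural. The coherence axioms hold because they hold after composition with $\eta_\AAA$. We obtain a pseudofunctor $\Phi:\site\to\groth$, and Lemma \ref{univ} becomes a pseudonatural equivalence
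\begin{equation}\label{rep}
\groth(\Phi-,\ccc)\simeq\Cont(-,\ccc).
\end{equation}

The functor $\Phi(f)$ is left adjoint to $f^*:\Sh(\BBB)\to\Sh(\AAA)$, so $\Phi$ is the pseudofunctor considered in \cite[\S4]{RG}. By Proposition \ref{LCchar} it inverts $\LC$. Hence, by \eqref{rep}, every LC morphism $w:\CCC\to\BBB$ induces an equivalence
\begin{equation}\label{local}
\Cont(\BBB,\ccc)\overset{\simeq}{\lra}\Cont(\CCC,\ccc),\qquad u\longmapsto uw .
\end{equation}

\begin{definition}
An \emph{enlargement} of a site $\BBB$ is a small full subcategory $\EEE\subseteq\Sh(\BBB)$ containing all $\eta_\BBB(B)$, endowed with the topology of Theorem \ref{GP}. We write $j_\EEE:\BBB\to\EEE$ for the corestriction of $\eta_\BBB$.
\end{definition}

Every small set of sheaves lies in a least enlargement. In particular, the enlargements are directed under inclusion.

\begin{lemma}\label{union}
Let $\EEE$ be an enlargement of $\BBB$.
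\begin{enumerate}
\item $j_\EEE$ is an LC morphism.
\item For every site $\AAA$, the category $\site(\AAA,\EEE)$ is the full subcategory of $\Cont(\AAA,\Sh(\BBB))$ on the functors with values in $\EEE$.
\end{enumerate}
Consequently, $\Cont(-,\Sh(\BBB))$ is the directed union of its sub-$2$-functors $\site(-,\EEE)$.
\end{lemma}

\begin{proof}
(1) Condition \textbf{(G)} holds because the $\eta_\BBB(B)$ generate. The unit of $h_B$ is the sheafification map $h_B\to\Sh(\BBB)(\eta_\BBB-,\#h_B)\cong\#h_B$, which gives \textbf{(F)} and \textbf{(FF)}. A sieve $R$ on $B$ covers if and only if $\#R\to\#h_B$ is an epimorphism, that is, if and only if $\eta_\BBB(R)$ is jointly epimorphic. This is \textbf{(T)}.

(2) By Theorem \ref{GP}, the sheaves on $\EEE$ are, up to isomorphism, the modules $\Sh(\BBB)(-,G)|_\EEE$ with $G\in\Sh(\BBB)$. So the two notions of continuity agree for a functor with values in $\EEE$.

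The last assertion follows because a functor on a small category has a small set of values.
\end{proof}

\section{The calculus of fractions for LC morphisms}\label{secLF}

\begin{lemma}\label{LFa}
The class $\LC$ satisfies \textbf{\textup{LF1}}, \textbf{\textup{LF2}} and \textbf{\textup{LF5}}.
\end{lemma}

\begin{proof}
We check conditions (a) and (b) of Proposition \ref{LCchar}. They depend only on the isomorphism class of $f^*$, whence \textbf{LF5}. If $f$ is an equivalence in $\site$, then $f^*$ is an equivalence of module categories which matches the sheaves, and hence the local isomorphisms. This gives \textbf{LF1}. If $f$ and $g$ are composable LC morphisms, then (b) is clear for $gf$, and the unit
\[
M\lra f^*f_!M\lra f^*g^*g_!f_!M
\]
is a local isomorphism because $f^*$ preserves local isomorphisms. This gives \textbf{LF2}.
\end{proof}

\begin{lemma}\label{LFb}
The class $\LC$ satisfies \textbf{\textup{LF3}} and \textbf{\textup{LF4}}.
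\end{lemma}

\begin{proof}
We solve each problem in $\Sh(\AAA)$ by \eqref{local}, and return to $\site$ by Lemma \ref{union}. Let $w:\CCC\to\BBB$ be an LC morphism.

Given $f:\CCC\to\AAA$, there is $g\in\Cont(\BBB,\Sh(\AAA))$ with $gw\cong\eta_\AAA f$. Take an enlargement $\EEE$ of $\AAA$ containing the values of $g$, and put $v=j_\EEE$. This proves \textbf{LF3}.

Given $f,g:\BBB\to\AAA$ and $\alpha:fw\Rightarrow gw$, there is a unique $\beta:\eta_\AAA f\Rightarrow\eta_\AAA g$ with $\beta w=\eta_\AAA\alpha$, and it is invertible if $\alpha$ is. Taking $v=j_\EEE$ for any enlargement $\EEE$ of $\AAA$ proves the first part of \textbf{LF4}.

Now let $(v_i:\AAA\to\AAA_i,\ \beta_i)$, $i=1,2$, be two solutions. By \eqref{local} for $v_i$, there are $u_i\in\Cont(\AAA_i,\Sh(\AAA))$ with $u_iv_i\cong\eta_\AAA$. Corestrict both to one enlargement $\EEE$ of $\AAA$. We get an isomorphism $\epsilon:u_1v_1\cong j_\EEE\cong u_2v_2$, and $u_iv_i\in\LC$ by \textbf{LF5}. As \eqref{local} is faithful, we may check \eqref{LF4eq} after whiskering with $w$. It then reads
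\[
(\epsilon gw)\bullet(u_1v_1\alpha)=(u_2v_2\alpha)\bullet(\epsilon fw),
\]
which is the interchange law.
\end{proof}

Thus $\site[\LC^{-1}]$ exists. We make no further use of the axioms \textbf{LF1}--\textbf{LF5}.

\section{Grothendieck categories as the bilocalization of sites}\label{secmain}

\begin{theorem}\label{mainbis}
The class $\LC$ admits a left calculus of fractions in $\site$, the pseudofunctor $\Phi:\site\to\groth$ inverts it, and $\tilde\Phi:\site[\LC^{-1}]\to\groth$ is an equivalence of bicategories.
\end{theorem}

We first express the uniqueness of representing objects in a suitable form. Let $\W$ admit a left calculus of fractions in $\calS$. A \emph{local presheaf} is a pseudofunctor $P:\calS^\op\to\Cat$ inverting $\W$. We say that a local presheaf $Q$ is \emph{free on $q\in Q(B)$} if, for every local presheaf $P$, evaluation at $q$ is an equivalence
\[
\Hom(Q,P)\lra P(B),\qquad\sigma\longmapsto\sigma(q).
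\]

\begin{proposition}\label{criterion}
Let $\Phi:\calS\to\calG$ invert $\W$ and be essentially surjective on objects. Suppose that, for every $B\in\calS$, the local presheaf $\calG(\Phi-,\Phi B)$ is free on $\id_{\Phi B}$. Then $\tilde\Phi$ is an equivalence of bicategories.
\end{proposition}

\begin{proof}
Write $\calL=\calS[\W^{-1}]$ and fix $B$. We apply Theorem \ref{pronk} with $\ddd=\Cat^\op$. Every local presheaf is equivalent to one of the form $P'\Psi$ with $P':\calL^\op\to\Cat$, and in
\[
\Hom(\calL(-,\Psi B),P')\lra\Hom(\calL(\Psi-,\Psi B),P'\Psi)\lra P'(\Psi B)
\]
the first functor is an equivalence. The composite is an equivalence by the Yoneda lemma. Hence $\calL(\Psi-,\Psi B)$ is free on $\id_{\Psi B}$.

The action of $\tilde\Phi$ on hom-categories gives a pseudonatural transformation
\[
t:\calL(\Psi-,\Psi B)\lra\calG(\tilde\Phi\Psi-,\tilde\Phi\Psi B)\simeq\calG(\Phi-,\Phi B)
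\]
with $t(\id_{\Psi B})\cong\id_{\Phi B}$. Its source and target are free on these two objects, so $\Hom(t,P)$ is an equivalence for every local presheaf $P$. As the source and target are themselves local, $t$ is an equivalence, and so are its components. Since $\Psi$ is the identity on objects, $\tilde\Phi$ is an equivalence on all hom-categories. It is essentially surjective on objects because $\Phi$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainbis}]
The first two assertions were proved in \S\ref{secLF} and \S\ref{secphi}. By Theorem \ref{GP}, $\Phi$ is essentially surjective on objects. The equivalence \eqref{rep} sends $\id_{\Phi\BBB}$ to $\eta_\BBB$, so Lemma \ref{free} below supplies the remaining hypothesis of Proposition \ref{criterion}.
\end{proof}

\begin{lemma}\label{free}
For every site $\BBB$, the local presheaf $Q=\Cont(-,\Sh(\BBB))$ is free on $\eta_\BBB$.
\end{lemma}

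\begin{proof}
Let $P$ be a local presheaf. By Lemma \ref{union}, $Q$ is the directed union of the $Q_\EEE=\site(-,\EEE)$, each of which contains $\eta_\BBB$ in the form of $j_\EEE$. Evaluation at this object,
\begin{equation}\label{ev}
\Hom(Q_\EEE,P)\lra P(\BBB),
\end{equation}
is isomorphic to the Yoneda equivalence $\Hom(Q_\EEE,P)\to P(\EEE)$ followed by $P(j_\EEE)$. It is therefore an equivalence, because $j_\EEE\in\LC$.

It remains to pass to the union. Each datum or axiom of a pseudonatural transformation $Q\to P$, or of a modification, involves only finitely many objects and morphisms of the categories $Q(\AAA)$, and these lie in a single $Q_\EEE$. So transformations and modifications on $Q$ are the same as strictly compatible families of such on the $Q_\EEE$.

Let $\sigma,\tau:Q\to P$. By \eqref{ev}, a morphism $\sigma(\eta_\BBB)\to\tau(\eta_\BBB)$ extends uniquely to a modification on each $Q_\EEE$, and uniqueness makes these extensions compatible. Hence evaluation at $\eta_\BBB$ is fully faithful.

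Let $p\in P(\BBB)$. By \eqref{ev} we can choose $\sigma^\EEE:Q_\EEE\to P$ and isomorphisms $\sigma^\EEE(\eta_\BBB)\cong p$. For $\EEE\subseteq\EEE'$ there is a unique invertible modification
\[
\theta^{\EEE,\EEE'}:\sigma^\EEE\lra\sigma^{\EEE'}|_{Q_\EEE}
\]
compatible with these isomorphisms. By uniqueness, $\theta^{\EEE',\EEE''}\theta^{\EEE,\EEE'}=\theta^{\EEE,\EEE''}$ on $Q_\EEE$. For an object $u$ of $Q(\AAA)$, let $\EEE(u)$ be the least enlargement containing its values. Replace each object $\sigma^\EEE(u)$ by $\sigma^{\EEE(u)}(u)$, conjugating the rest of the structure of $\sigma^\EEE$ by the isomorphisms $\theta^{\EEE(u),\EEE}_u$. After this replacement, the component of $\theta^{\EEE,\EEE'}$ at $u$ is
\[
\bigl(\theta^{\EEE(u),\EEE'}_u\bigr)^{-1}\,\theta^{\EEE,\EEE'}_u\,\theta^{\EEE(u),\EEE}_u=\id .
\]
The new $\sigma^\EEE$ are thus strictly compatible, and they define $\sigma:Q\to P$ with $\sigma(\eta_\BBB)\cong p$. Hence evaluation at $\eta_\BBB$ is essentially surjective.
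\end{proof}

\begin{remark}\label{remsets}
To prove Theorem \ref{mainsets}, read ``presheaf of sets'' for ``module'' and ``Grothendieck topos'' for ``Grothendieck category''. Condition \textbf{(FF)} takes its usual form: parallel morphisms identified by $f$ agree on a covering family. The facts \textbf{S1}--\textbf{S3} remain true, and Theorem \ref{GP} holds for topoi by \cite[Exp.~IV, Cor 1.2.1]{SGA4}. All the proofs above then apply unchanged.
\end{remark}

\end{document}
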